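# A short proof of the oracle inequality for the interaction function of a particle system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny, Podolskij and Zhou stated an oracle inequality for least-squares estimation of the interaction function of $N$ diffusing particles. Their argument uses degenerate $U$-processes of orders up to three and an imported change-of-measure estimate. We replace both by one lemma with a one-page proof: for a single bounded function, the empirical and limiting norms differ by a sub-Gaussian variable of size $N^{-1/2}$.

Their inequality is false exactly as printed, because its proof loses a square root, and we give a counterexample. We prove the squared inequality that their argument addresses, for every sieve and without its two higher-order terms. With an explicit constant, we also prove the printed unsquared inequality for every convex sieve, and for every sieve up to a factor $\sqrt{\log N}$.

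## 1. Introduction

### 1.1 Setting

Fix $T,\sigma,K>0$ and a Borel function $\varphi:\mathbb R\to\mathbb R$ with $\|\varphi\|_\infty\le K$. We observe on $[0,T]$ the system

$$dX^i_t=(\varphi\star\mu^N_t)(X^i_t)\,dt+\sigma\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},$$

whose initial values are i.i.d. with law $\mu_0$. Let $\mu_t$ be the marginal laws of the McKean–Vlasov process

$$d\bar X_t=(\varphi\star\mu_t)(\bar X_t)\,dt+\sigma\,d\bar W_t,\qquad \bar X_0\sim\mu_0 .$$

In [BPZ], $\varphi$ is also Lipschitz and $\mu_0$ has all moments. We use only that the two equations have solutions. Define

$$\langle f,g\rangle_N=\frac1{NT}\sum_i\int_0^T(f\star\mu^N_t)(X^i_t)\,(g\star\mu^N_t)(X^i_t)\,dt,$$

$$\langle f,g\rangle_\star=\frac1T\int_0^T\!\!\int (f\star\mu_t)(g\star\mu_t)\,d\mu_t\,dt .$$

Both associated seminorms are at most $\|\cdot\|_\infty$.

A *sieve* $S$ is a $\|\cdot\|_\infty$-compact set of Borel functions bounded by $K$. It may depend on $N$. The estimator $\hat\varphi$ is a measurable minimiser over $S$ of

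$$\gamma_N(f)=\|f\|_N^2-\frac2{NT}\sum_i\int_0^T(f\star\mu^N_t)(X^i_t)\,dX^i_t .$$

Let $\varphi_\star$ minimise $\|f-\varphi\|_\star$ over $S$, and put

$$R=\|\hat\varphi-\varphi\|_\star,\qquad a=\|\varphi_\star-\varphi\|_\star\le R .$$

Let $\mathcal N_S(u)$ be the least number of closed sup-norm balls of radius $u$ that cover $S$. Let $\delta=\operatorname{diam}S$, which we take to be positive. Set

$$\mathsf{DI}(S,\psi)=\int_0^{\operatorname{diam}S}\psi^{-1}(\mathcal N_S(u))\,du,\qquad J(\varepsilon)=\int_0^\varepsilon\sqrt{\log(1+\mathcal N_S(u))}\,du .$$

With $\psi_{e,2}(x)=e^{x^2}-1$ we have $J(\delta)=\mathsf{DI}(S,\psi_{e,2})$. We assume this is finite, since otherwise the entropy bounds are void. As usual, we take the version of the stochastic integral that is continuous in $f\in S$, and linear on any finite-dimensional space under discussion.

For a random variable $Y$, let $\|Y\|_q$ be its $L^q$ norm and let $\|Y\|_\psi=\inf\{s>0:\mathbb Ee^{Y^2/s^2}\le2\}$. The letter $c$ denotes absolute constants, which may change from line to line.

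### 1.2 Previous results

The main theorem of [BPZ], Theorem 2.3, reads as follows. Let $S'\supset S\pm S$ be the enlarged sieve, called $S_N(2K)$ there, and let $\psi_r(x)=x^r$. Then for $p>2$ and $2\le q\le p$,

$$\|R\|_q\le a+C\,\mathcal E_p,\tag{1}$$

where $C$ is said to be absolute and

$$\mathcal E_p=K\left(\frac{\mathsf{DI}(S',\psi_{e,2})}{\sqrt N}+\frac{p^2\,\mathsf{DI}(S',\psi_{p/2})}{N}+\frac{p^3\,\mathsf{DI}(S',\psi_{p/3})}{N^{3/2}}\right).$$

From (1) they deduce a stochastic error $\sqrt{D/N}$ for sieves of dimension $D$, and then their headline rate $\sqrt{\log N/N}$.

Their proof in [BPZ, §5.1] splits $\|f\|_N^2-\|f\|_\star^2$ into three degenerate $U$-processes and a remainder. It applies Sherman's maximal inequality to the higher-order processes, and then changes measure using [DH, Proposition 19]. The quantity estimated is $R^2-a^2$, whereas (1) concerns $R-a$. The constants in that proof also depend on $q$ and on the model.

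I know of no other proof of this theorem. The closest results are these.

- Yao, Chen and Yang [YCY] obtain localised rates for well-specified Lipschitz classes on the torus, using degenerate $U$-processes and five entropy integrals.
- Amorino, Pina and Podolskij [APP] treat interaction in the diffusion coefficient. They start from the same squared inequality, take the square root, and obtain slower rates.
- Denis, Dion-Blanc and Liu [DDL] obtain a rate of order $N^{-1/6}$ for a different estimator based on discrete observations.

### 1.3 Results

Put

$$B=Ke^{8K^2T/\sigma^2}+\frac{\sigma}{\sqrt T},\qquad \beta=\frac B{\sqrt N}.$$

**Theorem 1.** *For every $N\ge1$ and every sieve $S$:*

- **(a)** $\|R^2-a^2\|_\psi\le c\,\beta\,J(\delta)$.
- **(b)** $\|R-a\|_\psi\le c\,J(\beta)$.
- **(c)** $\|R-a\|_\psi\le c\,\beta\sqrt D$ *if $S$ lies in an affine space of dimension $D$.*

Part (a) strengthens the estimate that the argument of [BPZ] addresses: the terms with $\psi_{p/2}$ and $\psi_{p/3}$ are gone. Parts (b) and (c) are unsquared bounds, which that argument does not reach. Part (c) gives the claimed rate $\sqrt{D/N}$ with leading constant one, no logarithm, and no condition on a Gram matrix.

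In the notation of (1), we obtain the following.

**Corollary 2.** *Let $p>2$, $2\le q\le p$ and $C_p=c\,pB/(K\delta)$.*

1. *For every sieve, $\|R^2\|_q\le a^2+c\sqrt q\,(B/K)\,\mathcal E_p$.*
2. *For every convex sieve, (1) holds with $C=C_p$.*
3. *For every sieve, (1) holds with $C=C_p\sqrt{\log 2N}$.*

The concrete sieves in [BPZ] are convex. Along an increasing sequence of sieves, $C_p$ is bounded in $N$.

We do not prove (1) literally as printed, because it is false.

**Proposition 3.** *The constant in (1) cannot be absolute, even for convex sieves, and even if $R$ and $a$ are replaced by their squares. Moreover, there are a fixed model and a fixed sieve for which (1) fails for all $p,q$ and every $C$ independent of $N$.*

The whole replacement for the proof in [BPZ] is Section 3 together with Section 4.1. It uses no $U$-statistics, no subdivision of the time interval and no propagation-of-chaos theorem. The remaining sections prove additional results. In particular, Section 6 derives the rate $\sqrt{\log N/N}$ for periodic interactions and reproves the other risk bound of [BPZ], Theorem 3.2, in a stronger form.

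**Credit.** Decoupling by Girsanov's theorem follows [L], [J] and [DH]. Bounds like (2) below, and a transfer inequality $\mathbb P(A)\le C\,\bar{\mathbb P}(A)^\theta$, appear in [DH] and [YCY]. Our proof of the transfer borrows the time-dependent exponent of Gross's hypercontractivity argument [G]. It trades the drift error against the log-density, as in the entropy method of [JW]; see also [JZ]. The net and rescaling arguments are standard. What is new is the direct proof of Lemma 4 and the reduction of Theorem 1 to it.

## 2. Textbook tools

We have $\|Y\|_q\le c\sqrt q\,\|Y\|_\psi$ and $\mathbb P(|Y|>x)\le2e^{-x^2/\|Y\|_\psi^2}$. Conversely, if $\mathbb P(|Y|>x)\le6e^{-x^2/s^2}$ for all $x\ge s$, then $\|Y\|_\psi\le cs$. See [V, §2.5]. We also use four inequalities.

- **Hoeffding** [H]. Let $\Sigma$ be a sum of at most $N$ independent centred variables, each ranging in an interval of length 2. Then $\mathbb Ee^{\lambda\Sigma}\le e^{N\lambda^2/2}$. Averaging over a centred Gaussian $\lambda$ of variance $1/(4N)$ gives $\mathbb Ee^{\Sigma^2/(8N)}\le2/\sqrt3$.
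- **Bernstein** [V, §2.8]. The mean of $N$ i.i.d. centred variables, bounded by $b$ and of variance at most $v$, has modulus at least $s$ with probability at most $2\exp(-Ns^2/(2v+2bs/3))$.
- **Martingale bound** [RY, Ch. IV]. A continuous local martingale started at 0 satisfies $\mathbb P(|M_T|>x,\ \langle M\rangle_T\le v)\le2e^{-x^2/(2v)}$.
- **Dudley** [VW, Theorem 2.2.4]. If $\|Y_f-Y_g\|_\psi\le A\|f-g\|_\infty$ on $S$, then $Y$ has a continuous version, and for each $\varepsilon>0$,
$$\Big\|\sup_{\|f-g\|_\infty\le2\varepsilon}|Y_f-Y_g|\Big\|_\psi\le cA\,J(\varepsilon).$$

## 3. The lemma

**Lemma 4.** *For every bounded Borel function $f$,*

$$\big\|\,\|f\|_N-\|f\|_\star\big\|_\psi\le c\,e^{8K^2T/\sigma^2}\,\frac{\|f\|_\infty}{\sqrt N}.$$

*Proof.* Assume $\|f\|_\infty\le1$. Let $\xi_t(f)\in\mathbb R^N$ have coordinates $\xi^i_t(f)=(f\star(\mu^N_t-\mu_t))(X^i_t)$, and set

$$u_t=\frac{\xi_t(\varphi)}\sigma,\qquad L_t=\int_0^tu_s\cdot dW_s+\frac12\int_0^t|u_s|^2ds,\qquad d\bar{\mathbb P}=e^{-L_T}d\mathbb P .$$

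The process $u$ is bounded. By Girsanov's theorem and weak uniqueness for bounded drifts, the $X^i$ are independent copies of $\bar X$ under $\bar{\mathbb P}$.

*Step 1: the bound under $\bar{\mathbb P}$.* Given $X^i_t$, the variable $N\xi^i_t(f)$ is a sum $\Sigma$ of $N-1$ terms as in Hoeffding's inequality, plus one term bounded by 2. Hence $N\xi^i_t(f)^2/16\le\Sigma^2/(8N)+1/2$, and so $\bar{\mathbb E}e^{N\xi^i_t(f)^2/16}\le2\sqrt{e/3}<2$. Jensen's inequality over $i$ gives

$$\bar{\mathbb E}\exp\big(|\xi_t(f)|^2/16\big)\le2.\tag{2}$$

The variables $Y_i=T^{-1}\int_0^T(f\star\mu_t)(X^i_t)^2dt$ are i.i.d. in $[0,1]$, with mean $m=\|f\|_\star^2$ and variance at most $m$. Let $\bar Y$ be their average. The triangle inequality in $L^2(\{1,\dots,N\}\times[0,T])$ gives

$$\big|\,\|f\|_N-\sqrt{\bar Y}\,\big|^2\le\frac1{NT}\int_0^T|\xi_t(f)|^2dt .$$

By (2) and Jensen's inequality over $t$, the $\psi$-norm of $\|f\|_N-\sqrt{\bar Y}$ is at most $4/\sqrt N$.

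If $|\sqrt{\bar Y}-\sqrt m|\ge x$, then $|\bar Y-m|\ge x\max(x,\sqrt m)$. By Bernstein's inequality this has probability at most $2e^{-3Nx^2/8}$. Thus $\|f\|_N-\|f\|_\star$ has $\psi$-norm at most $c/\sqrt N$ under $\bar{\mathbb P}$.

*Step 2: return to $\mathbb P$.* Let $\kappa=16K^2/\sigma^2$. Inequality (2) for $\varphi/K$ says that $\mathbb Ee^{|u_t|^2/\kappa-L_t}\le2$. Put

$$\alpha(t)=\frac1{2e^{\kappa t}-1},\qquad \Phi(t)=\mathbb Ee^{\alpha(t)L_t}.$$

Then $0<\alpha\le1$ and $\alpha'=-\kappa\alpha(1+\alpha)$. Since $u$ is bounded, $L_t$ has all exponential moments. Itô's formula and the inequality $y\le e^y-1$ give, for almost every $t$,

$$\begin{aligned}
\Phi'&=\mathbb E\Big[e^{\alpha L_t}\Big(\alpha'L_t+\tfrac{\alpha+\alpha^2}2|u_t|^2\Big)\Big]\\
&\le\kappa\alpha\,\mathbb E\Big[e^{\alpha L_t}\Big(|u_t|^2/\kappa-(1+\alpha)L_t\Big)\Big]\\
&\le\kappa\alpha\Big(\mathbb Ee^{|u_t|^2/\kappa-L_t}-\Phi\Big)\le\kappa\alpha\,(2-\Phi).
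\end{aligned}$$

As $\Phi(0)=1$, it follows that $\Phi(T)\le2$.

Let $\theta=\alpha(T)/(1+\alpha(T))=e^{-\kappa T}/2$. For every $Z\ge0$, Hölder's inequality gives

$$\mathbb EZ^\theta=\mathbb E\big[(Ze^{-L_T})^\theta(e^{\alpha(T)L_T})^{1-\theta}\big]\le2^{1-\theta}(\bar{\mathbb E}Z)^\theta.\tag{3}$$

Taking $Z=e^{Y^2/s^2}$ shows that passing from $\bar{\mathbb P}$ to $\mathbb P$ multiplies the $\psi$-norm of any $Y$ by at most $\theta^{-1/2}=\sqrt2\,e^{8K^2T/\sigma^2}$. ∎

## 4. Proof of Theorem 1 and Corollary 2

### 4.1 Part (a)

Define

$$Q(f,g)=\langle f,g\rangle_N-\langle f,g\rangle_\star,\qquad M(f)=\frac\sigma{NT}\sum_i\int_0^T(f\star\mu^N_t)(X^i_t)\,dW^i_t,$$

and $G(h)=Q(h,h)-2M(h)$. Substituting the equation for $dX^i$ gives $\gamma_N(f)-\gamma_N(\varphi)=\|f-\varphi\|_\star^2+G(f-\varphi)$. Since $\gamma_N(\hat\varphi)\le\gamma_N(\varphi_\star)$,

$$0\le R^2-a^2\le G(\varphi_\star-\varphi)-G(\hat\varphi-\varphi).\tag{4}$$

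The quadratic variation of $M(f)$ is $\sigma^2\|f\|_N^2/(NT)\le\beta^2\|f\|_N^2$. Hence $\|M(f)\|_\psi\le c\beta\|f\|_\infty$.

For $\|h\|_\infty\le1$ we have $|Q(h,h)|\le2\,|\|h\|_N-\|h\|_\star|$. Lemma 4, the identity

$$Q(f,g)=Q\big(\tfrac{f+g}2,\tfrac{f+g}2\big)-Q\big(\tfrac{f-g}2,\tfrac{f-g}2\big)\tag{5}$$

and homogeneity then give $\|Q(f,g)\|_\psi\le c(\beta/K)\|f\|_\infty\|g\|_\infty$. So for $f,g\in S$,

$$\|G(f-\varphi)-G(g-\varphi)\|_\psi=\|Q(f-g,f+g-2\varphi)-2M(f-g)\|_\psi\le c\beta\|f-g\|_\infty.\tag{6}$$

Dudley's inequality with $\varepsilon=\delta$, applied to (4), proves (a). ∎

### 4.2 A local bound

Let $G^+(h)=|Q(h,h)|+2|M(h)|$. We claim that for $\|h\|_\infty\le2K$ and $x>0$,

$$\mathbb P\big(G^+(h)>4x(\|h\|_\star+x)\big)\le4e^{-x^2/(c\beta^2)}.\tag{7}$$

Put $s=\|h\|_\star+x$. By Lemma 4, $|\|h\|_N-\|h\|_\star|\le x$ except with probability $2e^{-x^2/(c\beta^2)}$. On that event $|Q(h,h)|\le2xs$, and $M(h)$ has quadratic variation at most $\beta^2s^2$. The martingale bound then gives $|M(h)|\le xs$, except with a further probability $2e^{-x^2/(2\beta^2)}$. This proves (7).

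### 4.3 Part (b)

Write $J=J(\beta)$, and note that $J^2\ge\beta^2\log(1+\mathcal N_S(\beta))$. Choose a $2\beta$-net $F\subset S$ that contains $\varphi_\star$ and has at most $1+\mathcal N_S(\beta)$ points. Let

$$O=\sup\{|G(f-\varphi)-G(g-\varphi)|:\ f,g\in S,\ \|f-g\|_\infty\le2\beta\}.$$

By (6) and Dudley's inequality, $\|O\|_\psi\le c\beta J$.

Let $x\ge c_0J$, with $c_0$ a large absolute constant. In particular $x\ge2\beta$. By (7) and a union bound, except with probability $6e^{-x^2/(cJ^2)}$ we have

$$O\le x^2\quad\text{and}\quad G^+(f-\varphi)\le4x(\|f-\varphi\|_\star+x)\ \text{ for all }f\in F .$$

Apply this to $\varphi_\star$ and to a point of $F$ within $2\beta$ of $\hat\varphi$. Then (4) gives

$$R^2\le a^2+4x(a+x)+4x(R+2x)+x^2\le a^2+8xR+13x^2 .$$

Thus $(R-4x)^2\le a^2+29x^2$, so $R\le a+10x$. This tail bound proves (b). ∎

### 4.4 Part (c)

Fix $x>0$ and let $r=a+50x$. The span $V$ of $S-\varphi$ has dimension at most $D+1$. The set

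$$U=\{h\in V:\ \|h\|_\star\le r,\ \|h\|_\infty\le2K\}$$

is the unit ball of a norm on $V$. By comparing volumes, it has a $\frac14$-net $F\subset U$ in that norm with $|F|\le9^{D+1}$.

Apply (7) to all the points $(f\pm g)/2\in U$ with $f,g\in F$. These include the points of $F$. Except with probability $8\cdot81^{D+1}e^{-x^2/(c\beta^2)}$, they all satisfy $G^+\le m:=4x(r+x)$. On this event, (5) and approximation by the net give

$$\sup_{U\times U}|Q|\le2m+\tfrac12\sup_{U\times U}|Q|,\qquad \sup_U2|M|\le m+\tfrac14\sup_U2|M| .$$

Hence $\Delta:=\sup_UG^+\le16m/3$. Since $x\le r/50$,

$$2\Delta<50xr\le r^2-a^2.\tag{8}$$

Suppose that $\lambda=R/r\ge1$. Both $\varphi_\star-\varphi$ and $(\hat\varphi-\varphi)/\lambda$ lie in $U$, so (4) gives $\lambda^2r^2-a^2\le\Delta+\lambda^2\Delta$. Dividing by $\lambda^2$ yields $r^2-a^2\le2\Delta$, which contradicts (8).

So $R<a+50x$ on the event. For $x\ge c_0\beta\sqrt D$, the exceptional probability is at most $e^{-x^2/(c\beta^2)}$ after enlarging $c$. This proves (c). ∎

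### 4.5 Proof of Corollary 2

Let $I=\int_0^\delta\mathcal N_S(u)^{3/p}du$. Since $S'$ contains a translate of $S$,

$$\mathcal E_p\ge\frac{KJ(\delta)}{\sqrt N}+\frac{KI}{N^{3/2}},\qquad J(\delta)\ge\delta\sqrt{\log2}.\tag{9}$$

We may therefore assume $I<\infty$. Item 1 follows from (a) and (9).

If $S$ is convex and contains $k+1$ affinely independent points, then it contains a $k$-simplex. So $\mathcal N_S(u)$ is at least a constant times $u^{-k}$, and $I<\infty$ forces $k<p/3$. Part (c) now gives $\|R\|_q\le a+cp\beta$. With (9), this proves item 2.

For any $S$, monotonicity of $\mathcal N_S$ gives $\mathcal N_S(u)\le(1+I/u)^{p/3}$. With $z=I/(\beta N^2)$ and $0<v\le1$, it follows that

$$\log(1+\mathcal N_S(\beta v))\le p\log\Big(2+\frac I{\beta v}\Big)\le p\Big(\log\frac{2N^2}v+z\Big).$$

Take square roots, use $\sqrt z\le1+z$, and integrate over $v$. This gives

$$J(\beta)\le c\sqrt p\,\big(\beta\sqrt{\log2N}+I/N^2\big).$$

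Item 3 follows from (b), (9) and $\delta\le2K\le2B$. ∎

## 5. Proof of Proposition 3

Take $\varphi=0$, $\sigma=T=1$ and $\mu_0$ standard Gaussian. Both sieves below contain $0$, so $a=0$.

**The constant is not absolute.** Let $K=N^{-1/2}$. Let $S$ consist of the constant functions with values in $[-K,K]$, and let $S'=2S$. For a constant $y$ we have $\gamma_N(y)=y^2-2yZ/\sqrt N$, with $Z$ standard Gaussian. Hence $R=N^{-1/2}\min(|Z|,1)$.

For $p=4$, each of the three Dudley integrals is a finite constant times $K$, so $\mathcal E_4=O(N^{-3/2})$. This is of smaller order than both $\mathbb ER$ and $\mathbb ER^2$.

**No constant independent of $N$ works for general sieves.** Let $K=1$. Convolution with the Gaussian $\mu_t$ multiplies $\cos kx$ by a positive number, so $\|\cdot\|_\star$ is a norm on cosine polynomials. Choose $\star$-orthonormal cosine polynomials $e_1,e_2,\dots$, and let $b_j=\max_{k\le j}\|e_k\|_\infty$.

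By Section 4.1, $\langle e_k,e_l\rangle_N\to1_{k=l}$ in probability. By the martingale central limit theorem, $\sqrt N(M(e_k))_{k\le j}$ therefore converges in law to a standard Gaussian vector, for each fixed $j$. The maximum of $j$ independent standard Gaussians exceeds $(\log j)^{1/4}$ with probability tending to one.

We can thus choose integers $1=N_1<N_2<\cdots$ growing so fast that the numbers $\varepsilon_j=(\log j)^{1/4}N_j^{-1/2}$, $j\ge2$, decrease and have two properties:

- **(i)** $j\varepsilon_jb_j\le2^{-j}N_{j-1}^{-1/2}$.
- **(ii)** At $N=N_j$, with probability tending to one as $j\to\infty$, we have $\max_{k\le j}|M(e_k)|\ge\varepsilon_j$ and $\max_{k\le j}\|e_k\|_N^2\le3/2$.

Let

$$S=\{0\}\cup\{\pm\varepsilon_je_k:\ j\ge2,\ k\le j\},\qquad S'=S+S,$$

and call $j$ the level of $\pm\varepsilon_je_k$. By (i), $S$ is compact and bounded by 1. Also $\mathcal N_S(2^{-j})\le j^2$, so $\mathcal N_{S'}(2^{1-j})\le j^4$. All the Dudley integrals are therefore finite, and $\mathcal E_p=O(N^{-1/2})$ for every $p$.

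Take $N=N_j$. Here $\gamma_N(f)=\|f\|_N^2-2M(f)$. By (ii), with probability tending to one, some $f$ of level $j$ has $\gamma_N(f)\le-\varepsilon_j^2/2$. On the other hand, (i) gives

$$\mathbb E\sum_{f\text{ of level}>j}|M(f)|\le\sum_{l>j}\frac{2l\varepsilon_lb_l}{\sqrt{N_j}}\le\frac{2^{1-j}}{N_j}=o(\varepsilon_j^2).$$

Since $\gamma_N(0)=0$ and $\gamma_N\ge-2|M|$, the minimiser is nonzero and has level at most $j$, with probability tending to one. In that case $R\ge\varepsilon_j$. Hence $\sqrt{N_j}\,\mathbb ER\to\infty$, which contradicts (1). ∎

## 6. Two applications

### 6.1 The rate $\sqrt{\log N/N}$

We treat periodic interactions, the example given in [BPZ, Remark 2.5]. Our sieve differs from the one in their Theorem 2.6. We neither use nor reprove their approximation estimate for that sieve.

**Corollary 5.** *Let $\mu_0$ be centred Gaussian with standard deviation $\zeta>0$. Let $\varphi(x)=\sum_{k\in\mathbb Z}\varphi_ke^{ik\omega x}$ be real, with $\omega>0$ and $\sum_k|\varphi_k|\le K$. Put $\rho=\min(\zeta,\sigma^2/(9K))$ and $n=\lceil\log N/(2\rho\omega)\rceil$.*

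*Let $S$ consist of the real trigonometric polynomials of period $2\pi/\omega$ and degree at most $n$ that are bounded by $K$. Then for $N\ge2$,*

$$\|R\|_\psi\le C\sqrt{\log N/N},\qquad C=C(K,\sigma,T,\zeta,\omega).$$

*Proof.* Let $m_t(z)=\int e^{izx}\mu_t(dx)$. Itô's formula gives

$$\partial_tm_t(z)=-\tfrac12\sigma^2z^2m_t(z)+iz\sum_k\varphi_k\,m_t(-k\omega)\,m_t(z+k\omega).$$

For $s\ge0$, set $w_s(z)=e^{\rho\min(|z|,s)}$ and $H(s)=\sup_{t\le T,\,z}w_s(z)|m_t(z)|$. The function $H$ is finite and continuous, and $H(0)=1$.

We have $w_s(y+z)\le w_s(y)w_s(z)$ and $w_s|m_0|\le e^{1/2}<2$. Variation of constants therefore gives, for $z\ne0$,

$$w_s(z)|m_t(z)|\le\max\Big(2,\ \frac{2KH(s)^2}{\sigma^2|z|}\Big).$$

For $|z|\le6K/\sigma^2$, the left side is also at most $e^{2/3}<2$. Thus $H\le\max(2,H^2/3)$, so $H$ takes no value in $(2,3)$. By continuity $H\le2$, which means $|m_t(z)|\le2e^{-\rho|z|}$.

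Truncating the series of $\varphi$ at degree $n$ now shows that $a\le2Ke^{-\rho\omega n}\le2K/\sqrt N$. Apply Theorem 1(c) with $D=2n+1$. ∎

### 6.2 Truncated least squares on a vector space

Let $V$ be spanned by bounded functions $e_1,\dots,e_D$. Let $\Psi$ and $\Psi_N$ be their Gram matrices for $\langle\cdot,\cdot\rangle_\star$ and $\langle\cdot,\cdot\rangle_N$. For $NT>1$ and $\eta\ge5$, put

$$L_V=\sum_j\|e_j\|_\infty^2,\qquad \ell=L_V\|\Psi^{-1}\|_{\rm op},\qquad \tau^2=\frac N{72\eta\log(NT)}.$$

Assumption 4 of [BPZ] says that $\Psi_N$ is almost surely invertible and $\ell\le\tau/2$. Their estimator $\tilde\varphi$, modelled on [CG], minimises $\gamma_N$ over $V$ on the event $\Lambda=\{L_V\|\Psi_N^{-1}\|_{\rm op}\le\tau\}$, and is zero otherwise.

Let $\Pi$ be the $\star$-orthogonal projection onto $V$. Put $g=\varphi-\Pi\varphi$ and $\|g\|_{\star\star}^2=T^{-1}\int_0^T\!\int(g^2\star\mu_t)\,d\mu_t\,dt$.

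**Theorem 6.** *Under this assumption, with $C=C(K,\sigma,T)$,*

$$\mathbb E\|\tilde\varphi-\varphi\|_N^2\le\mathbb E\inf_{f\in V}\|f-\varphi\|_N^2+\frac{CD}N,$$

$$\mathbb E\|\tilde\varphi-\varphi\|_\star^2\le\|g\|_\star^2+\frac{C\|g\|_{\star\star}^2}{\sqrt N}+\frac{CD}N .$$

Taking suprema over $\varphi$ gives [BPZ, Theorem 3.2] without its factors $1+o(1)$ and $1+L_V$.

*Proof.* By Cauchy–Schwarz, every $f\in V$ satisfies $\|f\|_\infty^2\le\ell\|f\|_\star^2$. On $\Lambda$ it also satisfies $\|f\|_\infty^2\le\tau\|f\|_N^2$. Moreover,

$$D\le\|\Psi^{-1}\|_{\rm op}\operatorname{tr}\Psi\le\ell\le\tau\le C\sqrt{N/\log2N}.$$

*The good event.* Let $\Omega$ be the event that $|Q(f,f)|\le\frac12\|f\|_\star^2$ for all $f\in V$. On it $\Psi_N\succeq\Psi/2$, so $\Omega\subset\Lambda$.

Take a $\frac14$-net of the $\star$-unit sphere of $V$ with at most $9^D$ points. Off $\Omega$, some net point has $|Q(f,f)|>1/4$, and hence $|\|f\|_N-1|>1/9$. Lemma 4 gives

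$$\mathbb P(\Omega^c)\le2\cdot9^De^{-N/(C\ell)}\le CN^{-4}.$$

*The noise.* Let $(\bar e_j)$ be a $\star$-orthonormal basis of $V$, and let $m^2=\sum_jM(\bar e_j)^2$. Then $|M(f)|\le m\|f\|_\star$ on $V$. By Lemma 4, the $L^4$ norm of $\|\bar e_j\|_N$ is at most $1+C\sqrt{\ell/N}\le C$. The Burkholder–Davis–Gundy inequality then gives $\|m^2\|_2\le CD/N$.

On $\Lambda$ we have $\tilde\varphi=\Pi_N\varphi+\nu$. Here $\Pi_N$ is the empirical projection, and $\nu\in V$ satisfies $\langle\nu,f\rangle_N=M(f)$ for all $f\in V$. From $\|\nu\|_N^2\le m\|\nu\|_\star$ we get $\|\nu\|_N^2\le2m^2$ on $\Omega$, and $\|\nu\|_N^2\le\tau m^2$ on $\Lambda$.

It follows that $\|\tilde\varphi\|_\infty^2\le2\tau(K^2+\tau m^2)$ everywhere, and the right side has $L^2$ norm at most $CN$. By Cauchy–Schwarz, $\Omega^c$ contributes at most $C/N$ to either risk. Pythagoras' theorem on $\Omega$ now proves the first inequality.

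*The second inequality.* Let $f=\tilde\varphi-\Pi\varphi$, so that $\|\tilde\varphi-\varphi\|_\star^2=\|g\|_\star^2+\|f\|_\star^2$. On $\Omega$ we have $\frac12\|f\|_\star^2\le\|f\|_N^2=\langle g,f\rangle_N+M(f)$. Hence

$$\|f\|_\star^2\le8m^2+8\|\Psi^{-1}\|_{\rm op}\sum_j\langle g,e_j\rangle_N^2.\tag{10}$$

The quantity $\langle g,e_j\rangle_N$ is the average over all triples $(i,k,l)$ of

$$\frac1T\int_0^Tg(X^i_t-X^k_t)\,e_j(X^i_t-X^l_t)\,dt .$$

Each term is bounded by $b=\|g\|_\infty\|e_j\|_\infty$, so the triples with a repeated index contribute at most $3b/N$. Under $\bar{\mathbb P}$, each other term has mean $\langle g,e_j\rangle_\star=0$ and variance at most $v=\|g\|_{\star\star}^2\|e_j\|_\infty^2$.

For $N\ge3$, the average of these other terms is an average, over permutations of the particles, of means over $\lfloor N/3\rfloor$ disjoint triples [H, §5]. Disjoint triples are independent. By the inequalities of Minkowski and Bernstein, the $L^{2/\theta}(\bar{\mathbb P})$ norm of $\langle g,e_j\rangle_N$ is at most $C(\sqrt{v/N}+b/N)$. Inequality (3) with $Z=|\langle g,e_j\rangle_N|^{2/\theta}$ gives

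$$\mathbb E\langle g,e_j\rangle_N^2\le C\|e_j\|_\infty^2\Big(\frac{\|g\|_{\star\star}^2}N+\frac{\|g\|_\infty^2}{N^2}\Big).$$

Finally, $\|g\|_\infty\le K+\sqrt\ell\,\|\Pi\varphi\|_\star\le2K\sqrt\ell$. So the last term in (10) has expectation at most $C(\ell\|g\|_{\star\star}^2/N+\ell^2/N^2)$. Since $\ell\le C\sqrt N$, the second inequality follows. ∎
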